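# Conically singular SU(3)-instantons: varying tangent cones and generic regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutwein and Wang constructed Kuranishi charts for conically singular SU(3)-instantons with prescribed irreducible tangent connections. We construct charts in which the tangent connections vary and may be reducible. We compute the virtual dimension and give its sharp upper bound for every simple structure group. We then prove that a generic SU(3)-structure makes the moduli space regular at every solution of full holonomy. It follows that, for any compact structure group, only Fubini–Study tangent cones occur in generic families of SU(3)-structures with at most seven parameters.

## 1. Introduction

### 1.1 Setting

Let $Z$ be a closed connected 6-manifold with an SU(3)-structure $p=(\omega,\Omega)$. Let $G$ be a compact Lie group, possibly disconnected, with semisimple Lie algebra $\mathfrak g$. For a $G$-connection $A$ and sections $\xi_1,\xi_2$ of the adjoint bundle, write $\mathbb A=(A,\xi_1,\xi_2)$ and
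$$\Theta_p(\mathbb A)=\big(\Lambda_\omega F_A,\ *(F_A\wedge\operatorname{Im}\Omega)+d_A\xi_1+Jd_A\xi_2\big).$$
We study the equation
$$\Theta_p(\mathbb A)=0\tag{1}$$
of [GW]. The sign of $J$ is fixed by $d^*(\xi\omega)=Jd\xi$ for the standard structure $p_{\rm std}$ on $\mathbb C^3$.

A *tangent connection* is a non-flat connection $B$ on a $G$-bundle $Q\to S^5$ whose pullback to $\mathbb C^3\setminus0$ solves (1) with $\xi_1=\xi_2=0$.

A *conically singular solution* is a solution of (1) on the complement of an ordered set $S=\{s_1,\dots,s_N\}$, $N\ge0$, with the following property. Near each $s_i$, in some coordinates with $p(s_i)=p_{\rm std}$ and in some gauge,
$$|\nabla^k(A-B_i,\xi_1,\xi_2)|=O(r^{\delta-1-k})\qquad(k\ge0),$$
where $B_i$ is a tangent connection. We call $\delta\in(0,1)$ the *order*.

A connection is *irreducible* if its adjoint bundle has no nonzero parallel section. It has *full holonomy* if its holonomy algebra is $\mathfrak g$. If
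$$d^*\omega=0,\qquad d\Omega=w_1\omega^2\quad(w_1\in\mathbb R),\tag{2}$$
then irreducible conically singular solutions have $\xi_1=\xi_2=0$, so they are exactly the SU(3)-instantons [GW, §2.3]. For general $p$ the instanton equation is overdetermined, and (1) is its elliptic replacement.

The pullback to $S^5$ of the Fubini–Study $\mathbb PU(2)$-connection of $T\mathbb P^2$ lifts uniquely to an SU(2)-connection $B_{\rm FS}$. A tangent connection is of *Fubini–Study type* if it is induced from $B_{\rm FS}$ by a homomorphism $SU(2)\to G$.

### 1.2 Previous results

Gutwein and Wang [GW] assume (2) and prescribe irreducible tangent connections. They construct Kuranishi charts and express the virtual dimension through indicial roots. For $G=\mathbb PU(n)$ they use Wang's work [W1, W2] to show that this dimension is at most $0$, with equality only for $n=2$ and Fubini–Study cones. They also remark that their theory applies to (1) without (2), and that the gauge fixing of Solé-Farré [SF] handles fixed reducible cones.

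In the last remark of [GW, §7] they state two expectations for $\mathbb PU(n)$:

* With varying cones, the virtual dimension should be $\sum_i\big(6-2h^1(\mathbb P^2,(\operatorname{End}E_i)(-1))\big)$, where $E_i$ is the holomorphic bundle defining $B_i$.
* After a generic perturbation of the equations, only Fubini–Study cones should occur.

We prove both, for all structure groups.

Related results for singular submanifolds are due to Joyce [J], Bera [Be] and Carlotto–Li–Wang [CLW]. For smooth instantons, the generic metrics theorem of Freed and Uhlenbeck [FU] concerns rank two in dimension four. Kronheimer [Kr] uses holonomy perturbations in higher rank, and Muñoz–Shahbazi [MS] use projector and holonomy perturbations in dimension eight. We perturb only the geometric structure.

### 1.3 Results

For a tangent connection $B$, let $\mathfrak z(B)$ be the space of parallel sections of $\mathfrak g_Q$, and let $\mathfrak l\subset\mathfrak g_Q$ be their pointwise centralizer.

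A parallel subbundle $V\subset\mathfrak g_Q$ and a real number $\nu$ determine a holomorphic bundle $V(\nu)\to\mathbb P^2$. Its local sections are the holomorphic sections of $V\otimes\mathbb C$ on the cone that are homogeneous of degree $\nu$ (see §2.1). Define
$$c(B)=\sum_{-3<\nu<0}h^1\big(\mathfrak g_Q(\nu)\big)+2h^1\big(\mathfrak l^\perp(0)\big)-6.\tag{3}$$
The sum is finite. For the $\mathbb PU(n)$-cones of [GW], formula (4) below gives $c(B)=2h^1((\operatorname{End}E)(-1))-6$.

Let $\mathcal M(p)$ be the space of isomorphism classes of irreducible conically singular solutions. In §3 we topologize it as a disjoint union of strata, on each of which $N$ and the numbers $\dim\mathfrak z(B_i)$ are fixed. Within a stratum the singular points, the bundle and the tangent connections all vary.

**Theorem 1.** Let $p$ be any SU(3)-structure and $[\mathbb A]\in\mathcal M(p)$. Let $\Gamma$ be the finite automorphism group of $\mathbb A$. There are finite-dimensional $\Gamma$-representations $W_1,W_2$ and a smooth equivariant germ $\operatorname{ob}:(W_1,0)\to(W_2,0)$ such that $\mathcal M(p)$ is homeomorphic near $[\mathbb A]$ to $\operatorname{ob}^{-1}(0)/\Gamma$, and
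$$\dim W_1-\dim W_2=-\sum_{i=1}^Nc(B_i).$$

**Theorem 2.** Let $B$ be a tangent connection.

1. $c(B)\ge0$, with equality if and only if $B$ is of Fubini–Study type and the image of $\mathfrak{su}(2)$ is an ideal of $\mathfrak g$.
2. If $B$ is not of Fubini–Study type, then $c(B)\ge8$. This value is attained for $G=SO(3)$.
3. If $\mathfrak g$ is simple with dual Coxeter number $h^\vee$, then $c(B)\ge2h^\vee-4$. Equality holds if and only if $B$ is induced from $B_{\rm FS}$ by the SU(2) of a long root.

**Theorem 3.** Let $\Pi$ be a closed manifold of dimension $d\ge0$. For a residual set of smooth families $(p_\theta)_{\theta\in\Pi}$ of SU(3)-structures, every point of full holonomy in $\bigcup_\theta\{\theta\}\times\mathcal M(p_\theta)$ is a regular zero in a Kuranishi chart. Near such a point, this space is the quotient by a finite group of a manifold of dimension
$$d-\sum_ic(B_i).$$
In particular, this number is nonnegative.

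Theorem 3 includes the case $N=0$ of smooth solutions.

**Corollary 4.** For a residual set of $d$-parameter families:

1. If $d\le7$, then all tangent connections of all conically singular solutions are of Fubini–Study type. This holds for every compact structure group, with no irreducibility assumption.
2. If $\mathfrak g$ is simple, a solution of full holonomy has $N(2h^\vee-4)\le d$. So if $\operatorname{rank}\mathfrak g\ge2$ and $d\le1$, it has no singular points.
3. If $\mathfrak g=\mathfrak{su}(2)$ and $d=0$, every solution with $N\ge1$ is an isolated point of $\mathcal M(p)$.

Genericity is among all SU(3)-structures, without (2). We do not address existence, compactness, non-conical singularities, or how different strata fit together.

## 2. Tangent connections

### 2.1 Bundles on the projective plane

A connection on $S^5$ solves the cone equation exactly when its curvature $F$ annihilates the Hopf vector field and is anti-self-dual on the contact distribution [GW, §2.2]. Parallel transport along the Hopf fibres then preserves the connection. So the holonomy $\varrho$ around these fibres is a parallel automorphism.

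Let $V$ be a Hermitian bundle with such a connection. Real bundles are complexified in this construction. Let $\mathsf E=\sum z_j\partial/\partial z_j$. The fibre of $V(\nu)$ over a line in $\mathbb C^3$ is the space of sections $s$ along the punctured line with
$$\nabla_{\bar{\mathsf E}}s=0,\qquad\nabla_{\mathsf E}s=\nu s.$$
The pullback of $V(\nu)$ is an eigenbundle of $\varrho$, depending only on $\nu$ modulo $1$. Let $n_\nu$ be its rank. Put
$$e_\nu=\frac1{8\pi^2}\int_{\mathbb P^2}\operatorname{tr}(F\wedge F)\ge0,\qquad e(V)=\sum_{\nu\in\mathbb R/\mathbb Z}e_\nu,$$
where the trace is taken on that eigenbundle.

The connection $\nabla-\nu\,\partial\log r^2$ descends to $V(\nu)$. It is unitary for $r^{-2\nu}|\cdot|^2$ and has curvature $F+\nu\,\partial\bar\partial\log r^2$. Hence $V(\nu)$ is Hermitian–Einstein of slope $\nu$. Also $\operatorname{tr}F=0$, since $\mathbb P^2$ has no nonzero closed anti-self-dual form. Riemann–Roch gives
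$$\chi(V(\nu))=\tfrac12n_\nu(\nu+1)(\nu+2)-e_\nu.\tag{4}$$
The Bochner vanishing theorem and Serre duality give:

* $H^0(V(\nu))=0$ for $\nu<0$;
* $H^0(V(0))$ consists of the parallel sections;
* $H^2(V(\nu))=0$ for $\nu>-3$.

Let $\mathfrak k\subset\mathfrak g_Q$ be the bundle of holonomy algebras of $B$. The holonomy group is connected, so the centre of $\mathfrak k$ is a trivial flat bundle. The central component of $F$ is closed and anti-self-dual, hence zero. By the Ambrose–Singer theorem, $\mathfrak k$ is semisimple. The automorphism $\varrho$ commutes with the holonomy, so it acts trivially on $\mathfrak k$.

### 2.2 Indicial roots

The gauge-fixed linearization of (1) on the cone is
$$L_B(\eta_1,\eta_2,a)=\big(d_B^*a,\ \Lambda d_Ba,\ *(d_Ba\wedge\operatorname{Im}\Omega)+d_B\eta_1+Jd_B\eta_2\big).$$
This is the twisted Dirac operator, with real spinors identified with $\mathbb R^2\oplus\Lambda^1$. The curvature lies in $\mathfrak{su}(3)\otimes\mathfrak g$, and $\mathfrak{su}(3)$ acts trivially on $\mathbb R^2$. So $L_B^2=\nabla^*\nabla$ on $\eta_1,\eta_2$. On $a$, the operator $L_B^2-\nabla^*\nabla$ is a multiple of $a_j\mapsto\sum_k[F_{jk},a_k]$.

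For a real parallel subbundle $V\subset\mathfrak g_Q$, let $\mathcal K_\lambda(V)$ be the space of $V$-valued solutions of $L_Bu=0$ whose Cartesian components are homogeneous of degree $\lambda$. These are the eigenspaces of a self-adjoint elliptic operator on $S^5$. Clifford multiplication by $dr$ gives [GW, §6.2]
$$\dim\mathcal K_\lambda(V)=\dim\mathcal K_{-5-\lambda}(V).\tag{5}$$

The next lemma extends the computation in [W1] to arbitrary $\varrho$.

**Lemma 2.1.** For $-4<\lambda\le-1$ there is a real linear isomorphism $\mathcal K_\lambda(V)\cong H^1(V(\lambda+1))$.

*Proof.* If a nonzero harmonic section is homogeneous of degree $\kappa$, then $\kappa(\kappa+4)$ is an eigenvalue of $d_B^*d_B$ on $S^5$. So there are none with $-4<\kappa<0$, and those of degree $0$ are parallel.

Let $(\eta_1,\eta_2,a)\in\mathcal K_\lambda(V)$. The $\eta_j$ are harmonic, so they vanish. The remaining equations say that $\alpha=a^{0,1}$ satisfies $\bar\partial\alpha=0$ and $\Lambda\partial\alpha=0$. In particular, $Ja$ is also a solution.

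Since $d_B^*a=0$ and $i_{\partial_r}F=0$, the section $f=\sum x_ja_j$ is harmonic of degree $\lambda+1$. It vanishes if $\lambda<-1$. If $\lambda=-1$, it is parallel. The coclosed form $\langle f,a\rangle$ then has flux $r^4|f|^2\operatorname{vol}(S^5)$ through the sphere of radius $r$. This flux is independent of $r$, so again $f=0$.

Applying the same argument to $Ja$ gives $\alpha(\bar{\mathsf E})=0$. Together with $\bar\partial\alpha=0$ and homogeneity, this yields $\mathcal L_{\bar{\mathsf E}}\alpha=0$ and $\mathcal L_{\mathsf E}\alpha=(\lambda+1)\alpha$. Thus $\alpha$ descends to a $(0,1)$-form with values in $V(\lambda+1)$.

For any such form, $\Lambda(\partial\log r^2\wedge\alpha)=0$. The two equations on the cone are therefore equivalent to harmonicity on $\mathbb P^2$. ∎

Let $\bar\delta(B)$ be the largest number in $(0,1]$ such that $\mathcal K_\lambda(\mathfrak g_Q)=0$ for $-1<\lambda<\bar\delta(B)-1$. There is no nonzero harmonic section $\zeta$ of degree in $(0,\bar\delta(B))$, because $L_B(0,0,d_B\zeta)=0$.

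### 2.3 Deformations of a tangent connection

We use the slice theorem on $S^5$ [DK, §4.2]. Every connection near $B$ can be gauged to $B+b$ with $d_B^*b=0$, by a transformation that depends continuously on the connection and is the identity on the slice. Any gauge transformation between two small elements of the slice lies in $\operatorname{Aut}(B)$.

**Lemma 2.2.** Consider the set of $b$ such that $d_B^*b=0$, $B+b$ is a tangent connection, and $\dim\mathfrak z(B+b)=\dim\mathfrak z(B)$. Near $0$, this set is the image of a smooth $\operatorname{Aut}(B)$-equivariant embedding $\tau\mapsto b(\tau)\in\Omega^1(\mathfrak l)$ of a ball in $\mathcal K_{-1}(\mathfrak l)$. Along this family $c$ is constant and $\bar\delta$ is continuous.

For irreducible $B$, compare [BH].

*Proof.* By the slice theorem, $\mathfrak z(B+b)\subset\mathfrak z(B)$, with equality exactly when $b$ takes values in $\mathfrak l$. For $b$ in our set, $u=(0,0,b)$ solves an equation $L_Bu+\mathcal Q(u)=0$, with $\mathcal Q$ quadratic. For $\mathfrak l$-valued $u$ of degree $-1$, this is an elliptic system on $S^5$. By Lyapunov–Schmidt reduction, a small solution is determined by its $L^2$-projection $\tau\in\mathcal K_{-1}(\mathfrak l)$.

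We show that every small $\tau$ occurs. The centre of $\mathfrak l$ is a trivial flat bundle and contains all parallel sections of $\mathfrak l$. Let $\mathfrak m$ be the $\varrho$-fixed part of $[\mathfrak l,\mathfrak l]$. It contains $\mathfrak k$ and descends to a bundle of Lie algebras on $\mathbb P^2$, with an anti-self-dual connection and no nonzero parallel sections.

The anti-self-dual deformation complex of $\mathfrak m$ has $H^0=0$ and $H^2_+\cong H^0\oplus H^2(\mathfrak m(0))=0$; see [DK, §6.4]. Its $H^1$ is $\mathcal K_{-1}(\mathfrak l)$, by Lemma 2.1 and $H^1(\mathcal O)=0$. The implicit function theorem gives anti-self-dual connections $B+b(\tau)$ on $\mathbb P^2$, in Coulomb gauge, with harmonic projection $\tau$. Their pullbacks exhaust our set near $0$. Uniqueness gives equivariance.

The forms $b(\tau)$ are horizontal, so $\varrho$, $\mathfrak z$ and $\mathfrak l$ do not change. By (4) and the vanishing statements after it, all terms of (3) are constant, as is $h^1(\mathfrak g_Q(0))$. Thus the eigenvalue $-1$ has constant multiplicity, and $\bar\delta$ is continuous. ∎

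### 2.4 Proof of Theorem 2

Put $\sigma(V)=\sum_{-3<\nu<0}h^1(V(\nu))$. We first prove
$$\sigma(V)\ge\tfrac43e(V).\tag{6}$$
Both sides are additive, so assume that $V$ is a complex bundle of rank $n$ with no proper nonzero parallel subbundle. If $n=1$, it is flat and $e(V)=0$.

Suppose $n\ge2$. Then $\varrho$ is scalar, and (4) applied to $\operatorname{End}V$ gives $n^2-2n\,e(V)\le1$. Hence $e(V)\ge3n/8$. Choose $t$ with $|t|\le\frac12$ and $V(t)\ne0$. The terms $\nu=t-1$ and $\nu=t-2$ give
$$\sigma(V)\ge2e(V)-nt^2\ge2e(V)-n/4\ge\tfrac43e(V).$$
This proves (6).

Write $\mathfrak k=\bigoplus\mathfrak k_j$ as a sum of simple ideals. Since $\varrho$ acts trivially on $\mathfrak k$, formula (4) gives
$$\sigma(\mathfrak k_j)=2e(\mathfrak k_j),\qquad e(\mathfrak k_j)=\dim\mathfrak k_j+h^1(\mathfrak k_j(0)).\tag{7}$$
Applying (6) to $\mathfrak k^\perp$, we obtain
$$c(B)\ge2e(\mathfrak k)+\tfrac43e(\mathfrak k^\perp)-6=\tfrac43e(\mathfrak g_Q)+\tfrac23e(\mathfrak k)-6.\tag{8}$$

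We claim that $e(\mathfrak k)=3$ if $B$ is of Fubini–Study type, and $e(\mathfrak k)\ge7$ otherwise.

Suppose that the integer $e(\mathfrak k)$ is at most $6$. By (7), each $\mathfrak k_j$ is $\mathfrak{su}(2)$. Then $\mathfrak k_j(0)=\operatorname{End}_0E_j$ for a stable bundle $E_j$ of rank two, and
$$e(\mathfrak k_j)=4c_2(E_j)-c_1(E_j)^2\equiv0\text{ or }3\pmod4.$$
For stable rank-two bundles on $\mathbb P^2$, the value $4$ does not occur, and the value $3$ occurs exactly for the twists of $T\mathbb P^2$ [OSS, Ch. II]. By uniqueness of Hermitian–Einstein connections, each factor is Fubini–Study. Two such factors would be isomorphic connections and would have diagonal holonomy. So there is exactly one factor, which proves the claim.

Part 2 follows from (8). The value $8$ is attained by a stable rank-two bundle with $c_1=-1$ and $c_2=2$.

The inequality in part 1 also follows from (8). Equality forces Fubini–Study type and $e(\mathfrak k^\perp)=0$. The latter means that $\mathfrak k^\perp$ is flat, so $\mathfrak k$ is an ideal. Conversely, in this case $\sigma(\mathfrak g_Q)=6$ and $h^1(\mathfrak g_Q(0))=0$, so $c(B)=0$.

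For part 3, let $m_j\ge1$ be the Dynkin index of $\mathfrak k_j\subset\mathfrak g$. The Killing form of $\mathfrak g$ restricts to $m_jh^\vee/h_j^\vee$ times that of $\mathfrak k_j$. Hence
$$e(\mathfrak g_Q)=h^\vee\sum_jm_j\frac{e(\mathfrak k_j)}{h_j^\vee}\ge\tfrac32h^\vee.$$
Here we used (7) and $\dim\mathfrak k_j\ge(h_j^\vee+1)\operatorname{rank}\mathfrak k_j\ge\frac32h_j^\vee$. Now (8) gives $c(B)\ge2h^\vee-4$.

Equality forces $e(\mathfrak k)=3$ and Dynkin index one. The subalgebras $\mathfrak{su}(2)$ of index one are those of the long roots [Dy].

Conversely, for a long root, $\mathfrak g\otimes\mathbb C$ is the sum of $\mathfrak k\otimes\mathbb C$, trivial summands, and $2h^\vee-4$ copies of the fundamental representation. The fundamental bundle $V$ of $B_{\rm FS}$ has $V(\nu)=T\mathbb P^2(\nu-\frac32)$ for $\nu\in\frac12+\mathbb Z$. So $\sigma(V)=1$ and $V(0)=0$. Therefore $c(B)=2h^\vee-4$. ∎

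## 3. Kuranishi charts

We use weighted Hölder spaces $C^{k,\alpha}_\lambda$, whose elements are $O(r^\lambda)$ at $S$. Besides the weighted Schauder estimates, we need the following facts about an elliptic conically singular operator $D$ of order $m$ ([LM]; see [GW, Appendix A]).

* If $\lambda$ is not an indicial root, then $D:C^{k+m,\alpha}_\lambda\to C^{k,\alpha}_{\lambda-m}$ is Fredholm. Its cokernel is dual to the kernel of $D^*$ at weight $m-6-\lambda$.
* As $\lambda$ increases through a root, the index drops by the multiplicity of the root.
* Suppose $[\lambda',\lambda]$ contains no root, $u$ has weight $\lambda'$, and $Du$ has weight $\lambda-m$. Then $u$ has weight $\lambda$, and $\|u\|_\lambda\le C(\|Du\|_{\lambda-m}+\|u\|_{\lambda'})$.

For $L_B$ and $d_B^*d_B$, the roots are real and no logarithms occur.

### 3.1 The topology

Fix $S$ and the numbers $\dim\mathfrak z(B_i)$. Let $\hat Z$ be the real oriented blow-up of $Z$ at $S$, and let $\hat P\to\hat Z$ be a $G$-bundle.

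A configuration of order $\delta$ is the sum of a connection smooth up to $\partial\hat Z$ and a term in $C^\infty_{\delta-1}$. A smooth 1-form that pulls back to zero on $\partial\hat Z$ lies in $C^\infty_0$. So the configurations form an affine Fréchet space modelled on $\Omega^1(\partial\hat Z,\mathfrak g_{\hat P})\oplus C^\infty_{\delta-1}$.

Let $\mathcal Z_\delta$ be the space of triples $(p,f,\mathbb A)$ in which $f\in\operatorname{Diff}(Z)$ and $\mathbb A$ is an irreducible solution for $f^*p$, in the given stratum, of order $\delta<\min_i\bar\delta(B_i)$. We take the disjoint union over the countably many $\hat P$. Give the set $\mathcal M^\delta$ of pairs $(p,[f_*\mathbb A])$ the quotient topology.

The quotient map is open. Indeed, two triples with the same image are related by a bundle map covering a diffeomorphism that fixes $S$. That diffeomorphism lifts to $\hat Z$. Integrating $dg=gA'-Ag$ along rays shows that the bundle map is smooth on $\hat Z$ up to an error in $C^\infty_\delta$ [GW, §2.3]. It therefore acts as a homeomorphism of configuration spaces.

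Step 5 below shows that $\mathcal M^\delta\subset\mathcal M^{\delta'}$ is an open embedding for $\delta'<\delta$. Let $\mathcal M$ be the union over all $\delta$ and all strata. Then $\mathcal M(p)$ is its fibre over $p$.

### 3.2 Proof of Theorem 1

We let $p$ vary, since §5 needs this. Fix a solution $\mathbb A$ for $p_0$, of order $\delta<\min_i\bar\delta(B_i)$. Choose coordinates with $p_0(s_i)=p_{\rm std}$, and radial cut-off functions $\chi_i$.

Put $A$ in radial gauge near $S$. This requires a gauge transformation in $1+C^\infty_\delta$. The elements of $\Gamma$ are then independent of $r$ near $S$. The group $\Gamma$ is compact with trivial Lie algebra, hence finite.

For small $\tau\in\bigoplus_i\mathcal K_{-1}(\mathfrak l_i)$, use Lemma 2.2 to define
$$\mathbb A_\tau=\mathbb A+\sum_i\chi_ib_i(\tau_i).$$

Let $v\in(\mathbb R^6)^N$ be small and $p$ close to $p_0$. Choose $g_i\in GL_6(\mathbb R)$, depending smoothly on $p(v_i)$, with $g_i^*p(v_i)=p_{\rm std}$ and with $g_i=1$ when $p(v_i)=p_{\rm std}$. Let $f_{v,p}$ be the diffeomorphism given near $s_i$ by
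$$x\mapsto x+\chi_i(x)(v_i+g_ix-x)$$
and by the identity elsewhere.

For $u=(\eta_1,\eta_2,a)\in C^{1,\alpha}_{\delta-1}$, set
$$\mathfrak F(v,\tau,u;p)=\big(d_{A_\tau}^*a,\ \Theta_{f_{v,p}^*p}(\mathbb A_\tau+u)\big),$$
where the adjoint uses the metric of $p_0$. This lies in $C^{0,\alpha}_{\delta-2}$, because $f_{v,p}^*p-p_{\rm std}=O(r)$ and $B_i+b_i(\tau_i)$ solves the cone equation.

The map $\mathfrak F$ is $\Gamma$-equivariant and smooth in $(v,\tau,u)$. For each $k$, it is jointly $C^k$ when $p$ carries a sufficiently high $C^m$ norm. By the Schauder estimates, its zeros are smooth and map continuously to the triples $(p,f_{v,p},\mathbb A_\tau+u)$.

**Step 1: the index.** At the centre, $D_u\mathfrak F$ is elliptic with models $L_{B_i}$. It differs from its formal adjoint by a zeroth-order term in $C^\infty_{\delta-1}$, which is a compact operator. Its indices at the weights $\delta-1$ and $-4-\delta$ are therefore opposite. The roots between these weights all lie in $[-4,-1]$. By (5) and Lemma 2.1,
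$$\operatorname{ind}D_u\mathfrak F=-\frac12\sum_i\sum_{-4\le\lambda\le-1}\dim\mathcal K_\lambda(\mathfrak g_{Q_i})=-\sum_i\Big(\sigma(\mathfrak g_{Q_i})+2h^1(\mathfrak g_{Q_i}(0))\Big).$$
The variables $v$ and $\tau$ add $\sum_i(6+2h^1(\mathfrak l_i(0)))$. The total index is $-\sum_ic(B_i)$.

Equivariant Lyapunov–Schmidt reduction now identifies $\mathfrak F^{-1}(0)$ near the centre with the zero set of a map $\operatorname{ob}(x;p)\in W_2$, where $x\in W_1$. Here $W_1$ and $W_2$ are the kernel and cokernel of $D_{(v,\tau,u)}\mathfrak F$.

**Step 2: gauge fixing.** As in [SF], enlarge the gauge algebra to
$$\mathfrak G=C^{2,\alpha}_\delta\oplus\bigoplus_i\chi_i\,\mathfrak z(B_i).$$
The operator $d_A^*d_A$ has index zero at weight $-2$. Its only possible root in $[-2,\delta]$ is $0$, with multiplicity $\sum_i\dim\mathfrak z(B_i)$. So $d_A^*d_A:\mathfrak G\to C^{0,\alpha}_{\delta-2}$ has index zero. It is injective by integration by parts and irreducibility. Hence, for small $(\tau,u)$,
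$$d_{A_\tau}^*d_{A_\tau+a}:\mathfrak G\to C^{0,\alpha}_{\delta-2}\quad\text{is an isomorphism.}\tag{9}$$
Parallel sections of $A_\tau+a$ lie in $\mathfrak G$, by radial integration. So this connection is irreducible.

Since $\mathfrak z(B_i)$ commutes with $b_i(\tau_i)$, the transformations $\exp\zeta$ with $\zeta\in\mathfrak G$ act smoothly on $u$ with $\tau$ fixed. By the implicit function theorem, each small $(\tau,u)$ is brought to the gauge $d_{A_\tau}^*a=0$ by a unique small $\zeta$, which depends smoothly on $(\tau,u)$.

**Step 3: openness.** Let $(p,f,\mathbb A')\in\mathcal Z_\delta$ be close to $(p_0,\mathrm{id},\mathbb A)$, and put $v_i=f(s_i)$. The diffeomorphism $f^{-1}\circ f_{v,p}$ fixes $S$ and is close to the identity. Lift it to $\hat Z$, and then to $\hat P$ by parallel transport along short geodesics. For this we use a smooth connection and a metric that is a product near $\partial\hat Z$. After pulling back, we may assume $f=f_{v,p}$.

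The boundary values are now tangent connections close to the $B_i$. By the slice theorem and Lemma 2.2, a small gauge transformation makes them equal to $B_i+b_i(\tau_i)$. Extend it to the interior with a cut-off. Step 2 then produces a zero of $\mathfrak F$.

These operations are continuous and preserve the point of $\mathcal M^\delta$. They do nothing to a triple that already comes from a small zero of $\mathfrak F$. Since the quotient map is open, $\mathfrak F^{-1}(0)\to\mathcal M^\delta$ is open near the centre.

**Step 4: injectivity modulo $\Gamma$.** Consider two sequences of zeros that tend to the centre and represent the same points of $\mathcal M^\delta$. Their parameters $p$ and $v$ agree, and the configurations are related by gauge transformations $g_n$. By Arzelà–Ascoli, a subsequence converges locally on $Z\setminus S$ to an element of $\Gamma$. By equivariance we may assume that this element is $1$.

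In radial gauge, $|\partial_rg_n|\le o(1)\,r^{\delta-1}$. So the boundary values of $g_n$ tend to $1$. By the slice theorem they lie in $\operatorname{Aut}(B_i)$, and hence eventually in $\exp\mathfrak z(B_i)$. Thus the two values of $\tau$ agree.

The equation for $dg_n$ now shows that $g_n=\exp\zeta_n$ with $\zeta_n\to0$ in $\mathfrak G$. By the uniqueness in Step 2, $\zeta_n=0$ for large $n$. So near the centre, $\mathfrak F^{-1}(0)/\Gamma$ is homeomorphic to an open subset of $\mathcal M^\delta$.

**Step 5: independence of the order.** The equation $\mathfrak F=0$ has the form
$$Lu=-\mathfrak F(v,\tau,0;p)-\mathcal Q(u),$$
where $\mathcal Q$ is pointwise quadratic and $L$ has models $L_{B_i+b_i(\tau_i)}$. Suppose $u$ has weight $\delta'-1$, with $0<\delta'<\delta$. The right side has weight $\min(2\delta',\delta)-2$. By Lemma 2.2, $L$ has no roots in $(-1,\delta-1]$. So $u$ has weight $\min(2\delta',\delta)-1$, with an estimate that is uniform near the centre.

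After finitely many iterations, a sufficiently small zero of order $\delta'$ is a small zero of order $\delta$. Hence $\mathcal M^\delta\to\mathcal M^{\delta'}$ is an open embedding. ∎

**Remark.** As in [GW, §5.3], the solution has every order below $\min_i\bar\delta(B_i)$. To see this, cut off $A-B_i$ near $S$ to obtain an exactly conical connection $A^\epsilon$, close to $A$ at a slightly smaller order. The Coulomb condition is symmetric in the two connections, so Step 2 puts $A$ in Coulomb gauge relative to $A^\epsilon$. The iteration in Step 5 then applies, with inhomogeneous term of weight $-1$.

**Lemma 3.1.** Countably many of these charts cover $\mathcal M$.

*Proof.* For $\delta''>\delta$, the space $C^\infty_{\delta''-1}$ lies in the closure of the compactly supported sections in $C^\infty_{\delta-1}$. So the triples in $\mathcal Z_\delta$ having some order greater than $\delta$ form a separable metrizable space, which is Lindelöf. The images of these spaces, for rational $\delta$ and all strata, cover $\mathcal M$. ∎

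## 4. A local vanishing theorem

Fix a real-analytic structure on $Z$ and an integer $d\ge0$. Let $\mathbb A$ be a smooth solution of (1) on a connected open set $U$. A *multiplier* is a smooth section $\phi$ of $(\Lambda^0\oplus\Lambda^1)\otimes\mathfrak g_P$ such that
$$\int_U\langle\phi,D\Theta(\dot{\mathbb A},\dot p)\rangle=0$$
for all compactly supported variations of $\mathbb A$ and of $p$.

In §4.2 we define *free* structures by countably many conditions on their jets. This section proves the following statement.

**Proposition 4.1.** If $p$ is analytic and free, and $A$ has full holonomy on $U$, then every multiplier vanishes.

We regard (1) as an evolution equation in which $p$ is a control. The induction in §4.3 is modelled on the Goh conditions of control theory [AS]. Discarding jets of large codimension is in the spirit of Wendl's treatment of Petri's condition [We].

### 4.1 Evolution equations

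Take coordinates $(t,y_1,\dots,y_5)$ on a box, and a gauge with $A_t=0$. The structure $p$ becomes a map to $\mathcal S=GL_6(\mathbb R)/SU(3)$. Put
$$\mathbf a=(A_1,\dots,A_5,\xi_1,\xi_2)\in\mathfrak g^7,\qquad\mathbf b=(F_{jk},\nabla_j\xi_1,\nabla_j\xi_2)\in\mathfrak g^{20}.$$
By ellipticity,
$$\Theta_p(\mathbb A)=M(p)\big(\partial_t\mathbf a-T(p)\mathbf b\big).$$
Here $M(p)$ is an invertible $7\times7$ matrix and $T(p)$ is a $7\times20$ matrix. Both depend analytically on the pointwise value of $p$, and both act trivially on the factor $\mathfrak g$.

Given a multiplier $\phi$, let $\pi\in\mathfrak g^7$ be $M(p)^*\phi$ times the volume density. Write $\pi^j$ for the component dual to $A_j$. Let $\mathcal D$ be the linearization of $\mathbf a\mapsto\mathbf b$. Equation (1) and the variation of $\mathbf a$ give
$$\partial_t\mathbf a=T(p)\mathbf b,\qquad\partial_t\pi=-\mathcal D^*\big(T(p)^*\pi\big).\tag{10}$$
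The right sides involve at most one $y$-derivative and no $t$-derivative. Write $\mathbf w=(\mathbf a,\pi)$.

Rescaling $dt$ in the structure $p$ rescales $T(p)$, and this may be done by an arbitrary positive function. The variation of $M$ contributes nothing, since $\Theta_p(\mathbb A)=0$. So the variation of $p$ gives the pointwise identity
$$\langle\pi,T(p)\mathbf b\rangle=0.\tag{11}$$

For a finite sequence $L=(l_1,\dots,l_m)$ in $\{1,2\}$, put $F_L=\nabla_{l_1}\cdots\nabla_{l_m}F_{12}$. For $I=\langle\pi^k,F_L\rangle$ and a matrix function $T'(y)$, let $I^{T'}$ be the $t$-derivative of $I$ computed from (10) with $T'$ in place of $T(p)$. This expression is linear in the $y$-jet of $T'$.

### 4.2 Free structures

We write $J^m$ for spaces of jets at the origin. The expressions $\langle\pi,T(p)\mathbf b\rangle$ and $I^{T(p)}$ are analytic functions on
$$J^m(\mathbb R^5,\mathcal S)\times J^m(\mathbb R^5,\mathfrak g^{14})$$
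for suitable $m$. The Lie group $J^m(\mathbb R^5,GL_6)$ acts transitively on the first factor. Fix a basis of its fundamental vector fields.

A *relation* is one of these expressions, or an iterated derivative of one along these vector fields. There are countably many relations.

Let $R$ be a relation of order $m$. Using (10), each derivative $\partial_t^a\partial_y^\beta R$ with $a+|\beta|\le k$ becomes a universal function on
$$J^{k+m}(\mathbb R^6,\mathcal S)\times J^{k+m}(\mathbb R^5,\mathfrak g^{14}).$$
Its arguments are the full jet of $p$ and the jet of $\mathbf w$ along a slice $t=\text{const}$. Let $\Sigma_R$ be the manifold of points where these $\binom{k+6}6$ functions vanish and have independent differentials. Fix $k$ so large that
$$\binom{k+6}6-14\dim\mathfrak g\binom{k+m+5}5>6+d.$$
Then
$$\dim\Sigma_R<\dim J^{k+m}(\mathbb R^6,\mathcal S)-6-d.\tag{12}$$

Fix a countable family of *admissible* charts on $Z$ whose jets, at each point and to each order, are dense among the jets of all charts. For example, compose a finite atlas with local diffeomorphisms given by rational polynomials.

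Call $p$ **free** if, in every admissible chart and at every point, its jet avoids the projection of every $\Sigma_R$.

**Lemma 4.2.** Let $p$ be free and let $\mathbf w$ solve (10) on a box in an admissible chart. Let $\mathcal S^\circ$ be the component of $\mathcal S$ containing the values of $p$. If a relation $R(p,\mathbf w)$ vanishes identically, then $R(q,\mathbf w)=0$ for every constant $q\in\mathcal S^\circ$.

*Proof.* We first show that the differential of $R$ in its first argument vanishes along $(p,\mathbf w)$. Suppose not. On a smaller box, using coordinates on $\mathcal S$, this differential is a nonzero linear differential operator in $y$. Let $m'\le m$ be its order. Choose as origin a point where its principal symbol $\varsigma$ is nonzero.

Vary the jet of $p$ by $t^ah(y)$, where $h$ is a homogeneous polynomial of degree $m'+l$ and $a+l\le k$. Keep $\mathbf w|_{t=0}$ fixed. The formal solution of (10) changes by $O(t^{a+1})$. Hence the first variation of $R$ is
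$$t^a\big(\varsigma(\partial_y)h+O(|y|^{l+1})\big)+O(t^{a+1}).$$

The nonzero constant-coefficient operator $\varsigma(\partial_y)$ maps onto the homogeneous polynomials of degree $l$. Order the pairs $(a,l)$ lexicographically. The differential of the $k$-jet of $R$ is then block triangular, with surjective diagonal blocks. So the jets of $(p,\mathbf w)$ at the origin lie in $\Sigma_R$, which contradicts freeness.

Thus the derivatives of $R$ along the fundamental vector fields vanish along $(p,\mathbf w)$. They are themselves relations, so all iterated derivatives vanish as well. Analyticity of $R$ in its first argument completes the proof. ∎

### 4.3 Proof of Proposition 4.1

Work first in an admissible chart. Let $\mathcal T$ be the linear span of $T(\mathcal S^\circ)$. For distinct $j,l,k$, let $T_{j;lk}$ be the elementary matrix that sends $F_{lk}$ to the $A_j$-component.

**Step 1: $T_{j;lk}\in\mathcal T$.** The space $\mathcal T$ is invariant under positive diagonal rescalings of the $y$-coordinates. So it contains the weight components of each of its elements. Up to a common sign, the elementary $7\times20$ matrices have weights of the forms
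$$\epsilon_j-\epsilon_l-\epsilon_k,\qquad\epsilon_j-\epsilon_l,\qquad-\epsilon_l-\epsilon_k,\qquad-\epsilon_l.$$
For distinct $j,l,k$, the first weight has multiplicity one.

For one choice of sign, $\mathcal S^\circ$ contains a structure $q$ with
$$\omega=\pm dt\wedge dy_j+dy_l\wedge dy_k+dy_m\wedge dy_n,$$
where $m,n$ are the two remaining indices. The equation $\Lambda_\omega F=0$ reads $\pm\partial_tA_j=-F_{lk}-F_{mn}$. So $T(q)$ has a nonzero component along $T_{j;lk}$, which proves the claim.

**Step 2: orthogonality.** We prove by induction on the length of $L$ that
$$\langle\pi^j,F_L\rangle=0\qquad\text{for }j\in\{3,4,5\}.\tag{13}$$
By (11), Lemma 4.2 and linearity, $\langle\pi,T'\mathbf b\rangle=0$ for all $T'\in\mathcal T$. Taking $T'=T_{j;12}$ gives $\langle\pi^j,F_{12}\rangle=0$.

Assume (13) for $L$. Fix $l\in\{1,2\}$ and distinct $j,k\in\{3,4,5\}$. The function $I=\langle\pi^k,F_L\rangle$ vanishes identically, so $I^{T(p)}=\partial_tI=0$. Lemma 4.2 and linearity give $I^{T'}=0$ for every constant $T'\in\mathcal T$.

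Take $T'=T_{j;lk}$. The corresponding system (10) has
$$\partial_tA_1=\partial_tA_2=0,\qquad\partial_t\pi^k=\nabla_l\pi^j.$$
Since $F_L$ depends only on $A_1$ and $A_2$, we obtain
$$0=I^{T'}=\langle\nabla_l\pi^j,F_L\rangle=-\langle\pi^j,\nabla_lF_L\rangle.$$
The last equality is the $y_l$-derivative of (13). This completes the induction.

Define a $\mathfrak g_P$-valued 4-form $\Phi$ by requiring, for all $\mathfrak g_P$-valued 2-forms $F'$,
$$\langle\Phi\wedge F'\rangle=\big\langle\phi,\big(\Lambda_\omega F',*(F'\wedge\operatorname{Im}\Omega)\big)\big\rangle\operatorname{vol}.$$
The map $\phi\mapsto\Phi$ is injective, and $\pi^5=\pm\Phi(\partial_1,\partial_2,\partial_3,\partial_4)$. Hence
$$\langle\Phi(\partial_1,\partial_2,\partial_3,\partial_4),F_L\rangle=0\quad\text{for all }L.\tag{14}$$
At a given point, each of these gauge-invariant expressions depends continuously on a finite jet of the chart. By density, (14) holds in every chart.

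**Step 3: holonomy.** In a local Coulomb gauge, (1) is an elliptic system with analytic coefficients. So $A$ is analytic. The holonomy algebra of an analytic connection on a connected manifold is spanned by the curvature and its covariant derivatives at any one point [KN, §II.10]. In particular, $A$ has full holonomy on a small coordinate ball $U_0$ about any $x\in U$.

By Ambrose–Singer, there are finitely many paths in $U_0$ starting at $x$, each with a pair of vectors at its end, such that the transported curvatures span $\mathfrak g$. Choose a smooth map $\psi$ from the closed 2-disc to $U_0$, with $\psi(0)=x$, that runs through these paths along distinct radii. Arrange that the image of $d\psi$ at the end of each radius contains the corresponding pair of vectors.

Then $\psi^*A$ has full holonomy, and this property is $C^1$-open in $\psi$. It therefore holds for a set of polynomial maps $\psi$ with $\psi(0)=x$ whose differentials at $0$ fill a nonempty open set.

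Take such a $\psi$ that is immersive at $0$. Extend it to a chart in which it is the $(y_1,y_2)$-plane. The vectors $\partial_3,\partial_4$ at $x$ can be chosen freely, subject to linear independence. Since $\psi^*A$ is analytic, the elements $F_L(x)$ span $\mathfrak g$.

By (14), $\Phi_x$ vanishes on a nonempty open set of 4-frames. Thus $\Phi_x=0$, and $\phi(x)=0$. ∎

## 5. Generic regularity

### 5.1 Proof of Theorem 3

Let $\mathcal X$ be the space of smooth families, with the $C^\infty$ topology. Choose countably many charts as in Lemma 3.1, small enough that (9) holds on each.

Call a family *bad* if, in one of these charts, the map $(x,\theta)\mapsto\operatorname{ob}(x;p_\theta)$ has a non-regular zero of full holonomy. A family that is not bad satisfies the theorem, by the index computation in §3.2 and the constancy of $c$ in Lemma 2.2.

Full holonomy is an open condition, by Ambrose–Singer. So in each chart the offending triples form a locally closed subset of $W_1\times\Pi\times\mathcal X$, hence an $F_\sigma$ set. Since $W_1\times\Pi$ is $\sigma$-compact, the bad families form an $F_\sigma$ set. It remains to prove that its complement is dense.

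**Analytic perturbations.** By the Morrey–Grauert theorem, embed $Z$ and $\Pi$ analytically in Euclidean spaces. Analytic families are dense in $\mathcal X$: approximate the forms by polynomial ones, and project fibrewise to the nearest SU(3)-structure. Fix an analytic family $p^0$.

Consider matrix-valued power series $H=\sum_\beta H_\beta X^\beta$ in the ambient coordinates of $Z\times\Pi$, with
$$\sum_\beta|H_\beta|R^{|\beta|}<\infty$$
for a fixed large $R$. They form a separable Banach space. Restriction and orthogonal projection turn $H$ into an analytic family $\hat H$ of endomorphisms of $TZ$. The map $H\mapsto\hat H$ is continuous into $C^\infty$ and has dense image.

Let $\mathcal P$ be a small ball about $0$, and put $p^H=(1+\hat H)^*p^0$. We show that $p^H$ is not bad for a residual set of $H\in\mathcal P$. This gives the required density.

**Freeness.** For an admissible chart with domain $U$, the jet evaluation
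$$\mathcal P\times\Pi\times U\to J^{k+m}(\mathbb R^6,\mathcal S)$$
is a submersion. Its fibre product with $\Sigma_R$ is a separable Banach manifold. By (12), the projection of this manifold to $\mathcal P$ is Fredholm of negative index. By Sard–Smale, its image is meagre. So for a residual set of $H$, every $p^H_\theta$ is free.

**Surjectivity.** Fix such an $H$. Consider a zero $(v,\tau,u;p^H_\theta)$ of $\mathfrak F$ with full holonomy. We claim that $D_{(u,H)}\mathfrak F$ is surjective there.

Its image is closed and of finite codimension. Any functional annihilating it also annihilates the image of the elliptic operator $D_u\mathfrak F$. It is therefore represented by a smooth section $(\phi_0,\phi)$, where $\phi_0$ pairs with the gauge-fixing equation.

Infinitesimal gauge transformations in $\mathfrak G$ do not change $\Theta$ at a solution. By (9), they give arbitrary variations of the gauge-fixing equation. Hence $\phi_0=0$.

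By density, the functional annihilates the derivative of $\mathfrak F$ in every smooth direction $\dot p$. Variations $\dot p$ supported away from the singular points do not change $f_{v,p}$. So, after pushing forward by $f_{v,p}$ and adjusting the volume density, $\phi$ is a multiplier on the complement of the singular set. Proposition 4.1 gives $\phi=0$, which proves the claim.

**Conclusion.** In each chart, consider the zeros of
$$(x,\theta,H)\mapsto\operatorname{ob}(x;p^H_\theta)$$
at which the derivative is surjective. They form a separable Banach manifold whose projection to $\mathcal P$ is Fredholm. By Sard–Smale, a residual set of $H$ consists of regular values for all charts.

If $H$ is such a regular value and every $p^H_\theta$ is free, then all zeros of full holonomy over $H$ lie on these manifolds. So $p^H$ is not bad. ∎

### 5.2 Proof of Corollary 4

Intersect the residual sets of Theorem 3 over the countably many groups $\operatorname{Aut}(\mathfrak s)$, where $\mathfrak s$ is a compact semisimple Lie algebra.

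Let $\mathbb A$ be a conically singular solution with $N\ge1$ and any compact structure group. Let $\mathfrak h$ be the bundle of holonomy algebras of $A$, and put $\mathfrak s=[\mathfrak h,\mathfrak h]$.

In radial gauge near $s_i$, these parallel subbundles are independent of $r$. Letting $r\to0$ shows that they are $B_i$-parallel and that $F_{B_i}$ takes values in $\mathfrak h$. The holonomy algebra $\mathfrak k_i$ of $B_i$ is semisimple by §2.1, so $\mathfrak k_i\subset\mathfrak s$.

Orthogonal projection to $\mathfrak s$ commutes with $d_A$, and (1) is linear in $(F_A,d_A\xi_1,d_A\xi_2)$. So the induced $\operatorname{Aut}(\mathfrak s)$-connection, together with the projections of $\xi_1$ and $\xi_2$, is a conically singular solution of full holonomy. Its tangent connections $B_i'$ have the same holonomy bundles $\mathfrak k_i$. Theorem 3 gives
$$\sum_ic(B_i')\le d.\tag{15}$$

If $d\le7$, Theorem 2 shows that each $B_i'$ is of Fubini–Study type. By §2.4 this is the condition $e(\mathfrak k_i)=3$, so it also holds for $B_i$. This proves part 1.

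Part 2 follows from (15) with $\mathfrak s=\mathfrak g$, Theorem 2(3), and the fact that $h^\vee\ge3$ in rank at least two.

For part 3, intersect also with the residual set of Theorem 3 for $G$. If $\mathfrak g=\mathfrak{su}(2)$, the nonzero semisimple algebra $\mathfrak k_i$ equals $\mathfrak g$. So $A$ has full holonomy. The local dimension $-\sum_ic(B_i)$ is nonnegative by Theorem 3 and nonpositive by Theorem 2. It is therefore zero, and $[\mathbb A]$ is isolated. ∎
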